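\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Soliton resolution for the focusing Schr\"odinger--Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
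We study energy weak solutions of the focusing Schr\"odinger--Langevin equation in fluid form. Chauleur showed that the density converges weakly to a Gaussian if its square root is bounded in $H^2$ and its second moment is bounded. In dimension one we drop both assumptions: every solution is asymptotic, strongly in $L^1$, to a sum of Gaussians whose mutual distances diverge. In higher dimensions we give a necessary and sufficient condition for the same conclusion. It follows from an $H^{3/2}$ bound, and the exponent $3/2$ is optimal. Finally, every finite family of masses occurs in the limit, which disproves the expectation that all solutions are tight.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the Schr\"odinger--Langevin equation
\begin{equation}\label{SL}
i\partial_t\psi+\frac12\Delta\psi=\lambda\psi\log(|\psi|^2)+\frac{\mu}{2i}\psi\log\Big(\frac{\psi}{\psi^*}\Big),\qquad t\ge0,\ x\in\R^d,
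\end{equation}
with friction $\mu>0$, in the focusing case $\lambda<0$. The last term models quantum dissipation and goes back to Kostin \cite{Ko}. It has no meaning where $\psi$ vanishes, so one works with the density $\rho=|\psi|^2$ and the current $J=\operatorname{Im}(\psi^*\nabla\psi)$. Writing $\rho=f^2$ with $f\ge0$, and $J=f\Lambda$, one obtains
\begin{subequations}\label{hydro}
\begin{align}
&\partial_t\rho+\Div J=0,\label{cont}\\
&\partial_tJ+\Div(\Lambda\otimes\Lambda+\nabla f\otimes\nabla f)+\lambda\nabla\rho+\mu J=\tfrac14\nabla\Delta\rho.\label{mom}
\end{align}
\end{subequations}
Every translate and positive multiple of
\[
\Gamma(x)=(2|\lambda|/\pi)^{d/2}e^{2\lambda|x|^2}
\]
is a steady state with $J=0$. We call these densities \emph{Gaussons}.

The large time behavior of \eqref{hydro} was studied by Chauleur \cite{Ch}. His theorem in the focusing case says that $\rho(t)$ converges weakly in $L^1$ to a Gausson, provided that
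\begin{equation}\label{old}
\sup_{t\ge0}\|f(t)\|_{H^2}<\infty\qquad\text{and}\qquad\sup_{t\ge0}\int|x|^2\rho(t,x)\,dx<\infty.
\end{equation}
On the basis of Gaussian solutions and simulations, he suggested that the second bound holds for every energy weak solution. Later work concerns periodic domains: the asymptotic stability of constant states \cite{CF}, relaxation limits for positive densities \cite{AMZ,Zh}, and existence of solutions \cite{Ch2,Yu}. We know of no improvement of the focusing theorem of \cite{Ch}. When $\mu=0$, Gaussons are orbitally stable \cite{Ar} and multi-Gaussons exist \cite{Fe}.

We determine what remains of this theorem when \eqref{old} is removed. The answer is a soliton resolution. The closest model is the damped Klein--Gordon equation, for which Feireisl \cite{Fei} proved resolution along sequences of times, and C\^ote, Martel and Yuan \cite{CMY} gave a complete description in dimension one. In their work neighboring solitons have opposite signs and repel each other. Here a zero of $f$ plays the role of the change of sign. The methods for semilinear equations do not apply directly, because a weak solution of \eqref{hydro} comes with no wave function and no Duhamel formula, and the steady states themselves have to be classified in the presence of vacuum.

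Section 2 contains the basic estimates and the statements. In Section 3 we classify the stationary solutions under a critical integrability condition, and construct others below it. Section 4 proves the resolution theorem. Section 5 constructs solutions which split into several Gaussons.

\section{First properties and main results}

The energy of \eqref{hydro} is
\[
E=\int_{\R^d}\Big(\frac12|\Lambda|^2+\frac12|\nabla f|^2+\lambda\rho\log\rho\Big)dx.
\]
We write $E(\rho)$ when $\Lambda=0$, and set $e(m)=E(m\Gamma)=\lambda m\log m+m\,e(1)$. By the logarithmic Sobolev inequality, $e(m)$ is the least energy at mass $m$. We use the solutions of \cite{Ch}, a notion adapted from \cite{AM}.

\begin{definition}\label{def:sol}
Let $(\rho_0,J_0)\in L^1\times L^1$ have finite energy $E_0$ and mass $M=\int\rho_0>0$. A pair $(\rho,J)=(f^2,f\Lambda)$ is a global \textbf{energy weak solution} if:
\begin{enumerate}[label=(\roman*)]
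\item $0\le f\in L^\infty_{\loc}([0,\infty);H^1)$, $\Lambda\in L^2_{\loc}([0,\infty);L^2)$, and $\Lambda=0$ a.e.\ on $\{f=0\}$;
\item \eqref{hydro} holds in the sense of distributions, with initial data $(\rho_0,J_0)$;
\item $\nabla\wedge J=2\nabla f\wedge\Lambda$ for a.e.\ $t$;
\item $E(t)+\mu\int_0^t\|\Lambda\|_{L^2}^2\,ds\le E_0$ for a.e.\ $t$.
\end{enumerate}
\end{definition}

Condition (iii) is satisfied by all our examples, and is not used in the convergence proofs.

Testing \eqref{cont} with cutoffs shows that the mass is conserved. The Gagliardo--Nirenberg inequality gives $\int\rho\log_+\rho\le C\int f^{2+2/d}\le C_M\|\nabla f\|_{L^2}$. Since $\lambda<0$, (iv) then yields
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{t\ge0}\Big(\|f\|_{H^1}^2+\|\Lambda\|_{L^2}^2+\int\rho|\log\rho|\Big)+\int_0^\infty\|\Lambda\|_{L^2}^2\,dt<\infty .
\end{equation}
In particular $\rho$ is bounded in $W^{1,1}$. Mollifying \eqref{cont} at a scale $\delta$ and optimizing in $\delta$, we get
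\begin{equation}\label{timecont}
\|\rho(t)-\rho(s)\|_{L^1}^2\le C\int_s^t\|\Lambda\|_{L^2}\,dt'.
\end{equation}
We always use the continuous representative of $\rho$, for which the bounds on $f$ in \eqref{bounds} hold at every time. We also note that, for any measurable set $B$ and $0<\delta<1$,
\begin{equation}\label{novanish}
\int_B\rho\le\frac1{|\log\delta|}\int\rho|\log\rho|+\delta^{-1/d}\int_Bf^{2+2/d}.
\end{equation}

\begin{definition}
A solution \textbf{resolves into Gaussons} if there are integers $N(t)\ge1$, masses $m_j(t)>0$ and centers $x_j(t)\in\R^d$ such that $\sum_jm_j|\log m_j|$ is bounded and, as $t\to\infty$,
\[
\Big\|\rho(t)-\sum_{j=1}^{N(t)}m_j(t)\,\Gamma(\cdot-x_j(t))\Big\|_{L^1}\to0,\qquad\min_{j\ne k}|x_j(t)-x_k(t)|\to\infty .
\]
The minimum is $+\infty$ when $N(t)=1$.
\end{definition}

Thus no mass is dispersed, and for each $\delta>0$ a bounded number of Gaussons eventually carries mass at least $M-\delta$. By \eqref{timecont} the parameters may be taken piecewise constant in time.

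Quotients by $f$ are set to zero on $\{f=0\}$. For $K>0$, let
\[
q_K(f)=|\nabla f|^2\min\big(|\nabla f|/f,\,K\big).
\]

\begin{theorem}\label{thm:main}\textbf{(Resolution).}
Let $\lambda<0$, $\mu>0$, and let $(\rho,J)$ be a global energy weak solution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=1$, then it resolves into Gaussons.
\item In any dimension, it resolves into Gaussons if and only if
\begin{equation}\label{R}
\sup_{K>0}\ \limsup_{t\to\infty}\ \sup_{y\in\R^d}\int_t^{t+1}\!\!\int_{B(y,1)}q_K(f)\,dx\,ds<\infty.
\end{equation}
\item Condition \eqref{R} holds if $\limsup_{t\to\infty}\int_t^{t+1}\!\int|\nabla f|^3/f<\infty$, and in particular if
\[
\limsup_{t\to\infty}\int_t^{t+1}\|f(s)\|_{H^{3/2}}^2\,ds<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}\textbf{(Tightness and convergence in the energy space).}
Assume that $d=1$ or that \eqref{R} holds.
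\begin{enumerate}[label=\textup{(\roman*)}]
\item If the family $\rho(t,\cdot+y(t))$ is tight for some $y(t)$, then $\inf_a\|\rho(t)-M\Gamma(\cdot-a)\|_{L^1}\to0$.
\item If $\int|x|^2\rho_0<\infty$, then $G=\sum_j\sqrt{m_j\Gamma(\cdot-x_j)}$ satisfies $\frac1T\int_0^T\|f-G\|_{H^1}^2\,dt\to0$.
\item If $\sup_t\int|x|^2\rho<\infty$, let $x_\infty=\frac1M\big(\int x\rho_0+\frac1\mu\int J_0\big)$ and $\rho_\infty=M\Gamma(\cdot-x_\infty)$. Then
\[
\|\rho(t)-\rho_\infty\|_{L^1}+\int_t^{t+1}\big(\|f-\sqrt{\rho_\infty}\|_{H^1}^2+\|\Lambda\|_{L^2}^2\big)ds\to0.
\]
\end{enumerate}
\end{corollary}

Part (iii) contains the focusing theorem of \cite{Ch}, with strong convergence in place of weak convergence. (The limit is printed there with $\lambda$ in place of $2\lambda$, and with the opposite sign in front of $\int J_0$.) The next two theorems show that the exponents in Theorem \ref{thm:main}(iii) cannot be lowered, and that a single Gausson is not enough.

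\begin{theorem}\label{thm:stat}\textbf{(Optimal regularity).}
Let $d\ge2$ and $M,\delta>0$. There is a time-independent energy weak solution $(f^2,0)$, of mass $M$ and energy at most $e(M)+\delta$, which does not resolve into Gaussons. All its moments are finite, $f\in H^s$ for every $s<3/2$, and $\int|\nabla f|^pf^{2-p}<\infty$ for $2\le p<3$.
\end{theorem}

\begin{theorem}\label{thm:multi}\textbf{(Failure of tightness).}
Let $d\ge1$, $N\ge2$ and $m_1,\dots,m_N,\delta>0$. There is a global energy weak solution with $\int|x|^2\rho_0<\infty$ and $E_0\le\sum_je(m_j)+\delta$ such that
\[
\Big\|\rho(t)-\sum_{j=1}^Nm_j\Gamma\big(\cdot-(\xi_j(t),0,\dots,0)\big)\Big\|_{L^1}\to0,\qquad\xi_{j+1}(t)-\xi_j(t)\sim\sqrt{\frac{2\log t}{|\lambda|}}.
\]
\end{theorem}

Since $e(M-m)+e(m)\to e(M)$ as $m\to0$, tightness can fail at energies arbitrarily close to the minimum.

\begin{remark}
We do not prove that the masses $m_j(t)$ in Theorem \ref{thm:main} converge. The solutions of Theorem \ref{thm:multi} are obtained by convex integration. They satisfy the energy inequality from the initial time, as Definition \ref{def:sol} requires, but we do not claim it between arbitrary times. Their $f$ vanishes linearly between neighboring Gaussons, so we leave open whether tightness can fail under the first bound in \eqref{old}.
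\end{remark}

\section{Stationary solutions}

For $J=0$, system \eqref{hydro} reduces to
\begin{equation}\label{stat}
\Div(\nabla f\otimes\nabla f)+\lambda\nabla\rho=\tfrac14\nabla\Delta\rho,\qquad\rho=f^2 .
\end{equation}

\subsection{Two lemmas}

The first lemma is a fractional form of the inequality of Lions and Villani \cite{LV}, which is the case $s=2$.

\begin{lemma}\label{lem:LV}
If $1<s<2$ and $0\le f\in H^s(\R^d)$, then $\int|\nabla f|^{2s}f^{2-2s}\le C\|f\|_{H^s}^2$.
\end{lemma}

\begin{proof}
Let $r(x,h)=f(x+h)-f(x)-h\cdot\nabla f(x)$. By Plancherel, $\iint|r|^2|h|^{-d-2s}\,dh\,dx=C\|f\|_{\dot H^s}^2$. Fix $x$ with $f(x)>0$ and $\nabla f(x)\neq0$. If $-h\cdot\nabla f(x)\ge\frac12|h||\nabla f(x)|$ and $|h|\ge4f(x)/|\nabla f(x)|$, then $f(x+h)\geq0$ gives $r\ge\frac14|h||\nabla f(x)|$. The integral over these $h$ is at least $c|\nabla f(x)|^{2s}f(x)^{2-2s}$.
\end{proof}

The second is a case of the commutator lemma of DiPerna and Lions \cite{DL}. In this section a subscript $\eps$ denotes convolution with a standard mollifier $\eps^{-d}\eta(\cdot/\eps)$.

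\begin{lemma}\label{lem:comm}
If $\kappa\in W^{1,3}_{\loc}$, $S\in L^{3/2}_{\loc}$ and $\kappa S=0$, then $\kappa\,\partial_jS_\eps\to0$ in $L^1_{\loc}$.
\end{lemma}

\begin{proof}
We have
\[
\kappa(x)\partial_jS_\eps(x)=\int\partial_j\eta(z)\,\frac{\kappa(x)-\kappa(x-\eps z)}{\eps}\,S(x-\eps z)\,dz .
\]
This tends to $-S\partial_j\kappa$ in $L^1_{\loc}$, and $\nabla\kappa=0$ a.e.\ on $\{\kappa=0\}$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $0\le f\in H^1(\R^d)$ be a nonzero solution of \eqref{stat} such that $w=|\nabla f|^3/f\in L^1_{\loc}$. Then $\rho$ is a Gausson.
\end{proposition}

For positive $f$, equation \eqref{stat} reads $\Div\big(\rho\nabla(\partial_i\log f-2\lambda x_i)\big)=0$ for each $i$, and the classical argument is to multiply by $\partial_i\log f-2\lambda x_i$. We use instead a convex function of this quantity with linear growth, which costs only three powers of $\nabla f$. Since $f$ is not known to be continuous, we first have to build a substitute for the connected components of $\{f>0\}$.

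\begin{proof}
As $|\nabla f|^2=w^{2/3}f^{2/3}$ and $f\in L^q$ for some $q>2$, we have $|\nabla f|^2\in L^p_{\loc}$ for some $p>1$. Taking the divergence of \eqref{stat}, the Calder\'on--Zygmund theorem gives $\rho\in W^{2,p}_{\loc}$ for some $p>1$. On $\{f>0\}$ define the measurable functions
\[
D=\frac{\Delta\rho-2|\nabla f|^2}{2f},\qquad P=-\frac{D}{2f}+\lambda\log f^2 .
\]
For smooth positive $f$ one has $D=\Delta f$, and the difference of the two sides of \eqref{stat} is $f^2\nabla P$.

Call $X\in C^\infty([0,\infty))$ a \emph{truncation} if $X(0)=0$ and $X'\in C_c^\infty((0,\infty))$. Then $X(f)\in W^{1,3}_{\loc}$. Moreover $\nabla X(f)=k(f)\nabla\rho$ with $k(s)=X'(s)/2s$, so the product rule gives $X(f)\in W^{2,1}_{\loc}$ and $\Delta X(f)=X'(f)D+X''(f)|\nabla f|^2$.

\smallskip
\emph{Step 1: renormalization.} Let $\chi\in C_c^\infty((0,\infty))$ and $a(s)=\chi'(s)/2s$. We claim that
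\begin{equation}\label{renorm}
\nabla(\chi(f)P)=\Div S+V,
\end{equation}
where
\begin{align*}
S&=-a(f)\big(\nabla f\otimes\nabla f-\tfrac12|\nabla f|^2\Id\big)\in L^{3/2}_{\loc},\\
V&=\big(\tfrac12a'(f)|\nabla f|^2+\lambda\chi'(f)\log f^2\big)\nabla f\in L^1_{\loc}.
\end{align*}
Put $F=\sqrt{\rho_\eps}$, and let $P_F,S_F,V_F$ be the corresponding quantities for $F$. On $\{F>0\}$, the mollified equation is $F^2\nabla P_F=-\Div R^\eps$, with $R^\eps=(\nabla f\otimes\nabla f)_\eps-\nabla F\otimes\nabla F$. A direct computation gives $\chi'(F)P_F\nabla F=\Div S_F+V_F$. Therefore
\[
\nabla(\chi(F)P_F)=\Div S_F+V_F-\chi(F)F^{-2}\Div R^\eps .
\]
By the Cauchy--Schwarz and H\"older inequalities,
\[
|\nabla F|^2\le(|\nabla f|^2)_\eps\le w_\eps^{2/3}F^{2/3}.
\]
Hence $|\nabla F|^3+|R^\eps|^{3/2}\le Cw_\eps$ on $\{F\in\supp\chi\}$, and $w_\eps\to w$ in $L^1_{\loc}$. Also $F\to f$ a.e., while $\nabla F\to\nabla f$ and $R^\eps\to0$ a.e.\ on $\{f>0\}$. By Vitali's theorem, $S_F\to S$ and $V_F\to V$ in $L^1_{\loc}$, and $\int R^\eps:\nabla(\chi(F)F^{-2}\zeta)\to0$ for each test field $\zeta$. Finally $\chi(F)P_F\to\chi(f)P$ in $L^1_{\loc}$, because $\Delta\rho_\eps\to\Delta\rho$ in $L^1_{\loc}$. This proves \eqref{renorm}.

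\smallskip
\emph{Step 2: functions of $P$ behave as constants.} Let $k\in C_c^\infty((0,\infty))$. Take $\chi=1$ near $\supp k$, and put $\Pi=\chi(f)P$. Then $k(f)S=0$ and $k(f)V=0$, so $k(f)\nabla\Pi_\eps\to0$ in $L^1_{\loc}$ by Lemma \ref{lem:comm}. For $\beta\in C^1_c(\R)$, passing to the limit in $\nabla(\beta(\Pi_\eps)k(f))$ gives
\begin{equation}\label{const}
\nabla\big(\beta(P)k(f)\big)=\beta(P)k'(f)\nabla f .
\end{equation}
By dominated convergence, \eqref{const} extends to all truncations $k$, and to $\beta(z)=\one_{[-c,c]}(z)$ and $\beta(z)=z\one_{[-c,c]}(z)$.

Fix $c>0$, let $A=\{f>0,\ |P|\le c\}$, and write $X_A=\one_AX(f)$ for a truncation $X$. By \eqref{const}, $\nabla X_A=\one_A\nabla X(f)$. This equals $k_A\nabla\rho$ with $k=X'/2s$, so the product rule gives $\nabla^2X_A=\one_A\nabla^2X(f)$. On $A$ we have
\begin{equation}\label{DonA}
D=2f(\lambda\log f^2-P),\qquad|P|\le c.
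\end{equation}
Thus $\Delta X_A\in L^{3/2}_{\loc}$, and $X_A\in W^{2,3/2}_{\loc}\cap W^{1,3}_{\loc}$.

\smallskip
\emph{Step 3: a Liouville argument.} Let $0\le\theta\in C_c^\infty((0,\infty))$, and choose a truncation $X$ equal to $\log$ near $\supp\theta$. Then $U=X_A$ satisfies
\[
\Delta U+|\nabla U|^2=H+S_1,\qquad H=\one_AX'(f)D,\qquad S_1=\one_A(X''+X'^2)(f)|\nabla f|^2 .
\]
By \eqref{const} and \eqref{DonA}, $H\in W^{1,3}_{\loc}$. On the set $A_\theta=A\cap\{f\in\supp\theta\}$ we have $\nabla H=4\lambda\nabla U$ and $S_1=0$. Fix $i$, and put $Z=\partial_iU-2\lambda x_i\in W^{1,3/2}_{\loc}\cap L^3_{\loc}$. Then
\[
\Delta Z+2\nabla U\cdot\nabla Z=(\partial_iH-4\lambda\partial_iU)+\partial_iS_1 .
\]
Let $0\le\phi\in C_c^\infty(\R^d)$ and $\kappa=\one_Af^2\theta(f)\phi$. This function is in $W^{1,3}\cap L^\infty$ and vanishes outside $A_\theta$. By Lemma \ref{lem:comm}, $\kappa\Delta Z_\eps\to-2\kappa\nabla U\cdot\nabla Z$ in $L^1$. With $\Phi(z)=\sqrt{1+z^2}$, we have
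\[
\int\kappa\Phi''(Z_\eps)|\nabla Z_\eps|^2=-\int\kappa\Phi'(Z_\eps)\Delta Z_\eps-\int\nabla\kappa\cdot\nabla\Phi(Z_\eps).
\]
Fatou's lemma gives
\begin{equation}\label{liou}
\int\kappa\Phi''(Z)|\nabla Z|^2\le-\int\mathcal V\cdot\nabla\Phi(Z)=\int\Phi(Z)\Div\mathcal V,
\end{equation}
where $\mathcal V=\nabla\kappa-2\kappa\nabla U=\one_Af^2(\phi\theta'(f)\nabla f+\theta(f)\nabla\phi)\in L^3$. The last integration by parts is legitimate because, by Step 2,
\[
\Div\mathcal V=\one_A\Big[\phi\big(f^2\theta'D+(2f\theta'+f^2\theta'')|\nabla f|^2\big)+2(f\theta+f^2\theta')\nabla f\cdot\nabla\phi+f^2\theta\Delta\phi\Big]\in L^{3/2}.
\]
On $A_\theta$, the function $Z$ equals $b_i=\partial_if/f-2\lambda x_i$, and $\nabla Z=T_i/\rho$, where $T_i$ is the $i$-th row of
\[
T=\tfrac12\nabla^2\rho-2\nabla f\otimes\nabla f-2\lambda\rho\Id .
\]

Now take $\theta(s)=\Theta(n^{-1}\log s)$, where $\Theta\in C_c^\infty(\R)$, $0\le\Theta\le1$, and $\Theta=1$ on $[-1,1]$. By \eqref{DonA}, the terms of $\Phi(Z)\Div\mathcal V$ which contain $\theta'$ or $\theta''$ are bounded by
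\[
C_\phi\Big(1+\frac{|\nabla f|}{f}\Big)(f^2+|\nabla f|^2)\,\one_{\{|\log f|\ge n\}}\one_{\supp\phi}.
\]
Since $w\in L^1_{\loc}$, their integral tends to zero as $n\to\infty$. So \eqref{liou} gives
\[
\int_A\phi\,\Phi''(b_i)\frac{|T_i|^2}{\rho}\le\int_A\Phi(b_i)\big(2f\nabla f\cdot\nabla\phi+f^2\Delta\phi\big).
\]
Choose for $\phi$ a standard cutoff of the ball of radius $L\ge1$. As $\Phi(b_i)\le1+|\nabla f|/f+2|\lambda||x|$, the right side is at most $C\int_{|x|\ge L}(f^2+|\nabla f|^2)$, which tends to zero. Hence $T=0$ a.e.\ on $A$. Since $c$ is arbitrary, $T=0$ a.e.\ on $\{f>0\}$.

\smallskip
\emph{Step 4: conclusion.} Fix a direction. On almost every line with this direction, $\rho$ belongs to $W^{2,1}_{\loc}$, and $T=0$ means that $(\log\rho)''=4\lambda$ where $\rho>0$. A Gaussian does not vanish at a finite point, so on such a line $\rho$ is either zero or a Gaussian. In both cases we obtain, for every $h\in\R^d$,
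\begin{equation}\label{gaussid}
f(x+h)f(x-h)=e^{2\lambda|h|^2}f(x)^2\quad\text{for a.e.\ }x.
\end{equation}
Integrating in $x$, we see that the autocorrelation of $f$ is Gaussian. So $|\hat f|^2$ is Gaussian, $f$ is smooth, and \eqref{gaussid} holds everywhere. It follows that $f>0$ and $\nabla^2\log f=2\lambda\Id$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stat}}

We glue two solutions along a sphere. The idea that different nodal domains may carry different phases is also behind the non-uniqueness result of \cite{MS}.

Let $L$ be large, $\Omega_1=B(0,L)$ and $\Omega_2=\{|x|>L\}$. Minimize $E(u^2)$ over nonnegative radial $u\in H^1_0(\Omega_i)$ with $\|u\|_{L^2}=1$. Along a minimizing sequence, $\|u\|_{H^1}$ and $\int u^2|\log u^2|$ are bounded, as in \eqref{bounds}. Since $d\ge2$, the sequence is compact in $L^{2+2/d}$ by the radial lemma of Strauss \cite{St}, hence in $L^2$ by \eqref{novanish}. So a minimizer $u_i$ exists. It belongs to $C^2(\overline{\Omega_i})$ and solves
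\[
-\tfrac12\Delta u_i+\lambda u_i\log u_i^2=\omega_iu_i
\]
for some $\omega_i\in\R$. As $\int_0ds/(s\sqrt{|\log s|})=\infty$, the strong maximum principle and Hopf lemma of V\'azquez \cite{Va} give $u_i>0$ in $\Omega_i$ and $u_1'(L)<0<u_2'(L)$. For large $|x|$ we have $\Delta u_2\ge u_2$, so $u_2$ decays exponentially.

Extend $u_1,u_2$ by zero, and set
\[
f=u_1+\kappa u_2,\qquad\kappa=|u_1'(L)|/u_2'(L).
\]
The tensor $\sigma(u)=\nabla u\otimes\nabla u+(\lambda u^2-\frac14\Delta(u^2))\Id$ is divergence free in $\Omega_i$ when $u$ is a multiple of $u_i$. On the sphere it equals $u'(L)^2(n\otimes n-\frac12\Id)$, where $n=x/|x|$. Since $f^2$ is $C^1$ and $\sigma(f)$ is continuous across the sphere, $f$ solves \eqref{stat}. It vanishes on the sphere, so the constant solution $(f^2,0)$ does not resolve into Gaussons (see Lemma \ref{lem:decomp} below).

The function $v=u_1-\kappa u_2$ is in $H^2$, and $\nabla f=(2\one_{\Omega_1}-1)\nabla v$. Multiplication by $\one_{\Omega_1}$ is bounded on $H^r$ for $0\le r<1/2$. So $f\in H^s$ for $s<3/2$, and Lemma \ref{lem:LV} gives the stated integrability.

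It remains to estimate the energy. Truncating $\sqrt\Gamma$ gives $E(u_1^2)\le e(1)+Ce^{-cL^2}$. Let $z=\|\nabla u_1\|_{L^2}^2/(d|\lambda|)$. The dilate $z^{-d/4}u_1(\cdot/\sqrt z)$ has energy $E(u_1^2)-\frac{d|\lambda|}2(z-1-\log z)\ge e(1)$. Hence $|z-1|\le Ce^{-cL^2}$, with a new $c>0$. Multiplying $\Div\sigma(u_1)=0$ by $x$, we get
\[
\tfrac12L|\partial\Omega_1|\,u_1'(L)^2=d|\lambda|(z-1)\le Ce^{-cL^2}.
\]
A test function supported in $\{L<|x|<L+1\}$ shows that $\|\nabla u_2\|_{L^2}^2+\int u_2^2|\log u_2^2|\le C\log L$. The radial lemma gives $u_2^2\le C|x|^{1-d}\log L$, and therefore $\int u_2^2\log|x|\le C\log L$. By Jensen's inequality, $\int u_2^2/|x|\ge L^{-C}$. Multiplying $\Div\sigma(u_2)=0$ by $n$, we get
\[
\tfrac12|\partial\Omega_1|\,u_2'(L)^2=(d-1)\int u_2^2\Big(\frac{|\lambda|}{|x|}+\frac{3-d}{4|x|^3}\Big)\ge cL^{-C}.
\]
Thus $\kappa$ is exponentially small in $L^2$. As $L\to\infty$, the mass of $f^2$ tends to $1$ and its energy tends to $e(1)$. Multiplying $f$ by a constant gives mass $M$. \qed

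\section{Long-time behavior}

\subsection{Limit profiles}

Fix a global energy weak solution. A \emph{profile} is a limit in $L^1_{\loc}$ of $\rho(t_n,\cdot+y_n)$, where $t_n\to\infty$ and $y_n\in\R^d$. By \eqref{bounds}, any such sequence has a subsequence converging to a profile $r=\varphi^2$, with $0\le\varphi\in H^1$. We extract further subsequences without comment.

For $s\in I=(-1,2)$, put $\rho_n(s,x)=\rho(t_n+s,x+y_n)$, and define $f_n,J_n,\Lambda_n$ in the same way. By \eqref{bounds} and \eqref{timecont}, $\Lambda_n\to0$ in $L^2(I\times\R^d)$, and $f_n(s)\to\varphi$ in $L^2_{\loc}$ uniformly in $s\in I$. Fix $0\le\theta\in C_c^\infty(I)$ with $\int\theta=1$ and $\theta>0$ on $[0,1]$. We may assume that
\[
\int\theta(s)\,\nabla(f_n-\varphi)\otimes\nabla(f_n-\varphi)\,ds\rightharpoonup\nu,
\]
where $\nu$ is a finite measure with values in positive semidefinite matrices. Passing to the limit in \eqref{mom} gives
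\begin{equation}\label{defect}
\Div(\nabla\varphi\otimes\nabla\varphi+\nu)+\lambda\nabla r=\tfrac14\nabla\Delta r .
\end{equation}
The next lemma shows that friction rules out oscillations of $\nabla\rho_n$, with no assumption on the solution.

\begin{lemma}\label{lem:compact}
We have $\nabla\rho_n\to\nabla r$ in $L^1_{\loc}(I\times\R^d)$. If $d=1$, the convergence holds in $L^2_{\loc}(I\times\R)$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(I)$ and $\mathcal P=1-\partial_s^2+\frac14\Delta^2$. Put $S_n=\Lambda_n\otimes\Lambda_n+\nabla f_n\otimes\nabla f_n+\lambda\rho_n\Id$. System \eqref{hydro} gives
\[
\tfrac14\Delta^2\rho_n=\Div\Div S_n+(\partial_s+\mu)\Div J_n,\qquad\partial_s\rho_n=-\Div J_n .
\]
Hence, on $\R^{1+d}$,
\begin{equation}\label{plate}
\mathcal P(\vartheta\rho_n)=(\vartheta-\vartheta'')\rho_n+\mu\Div(\vartheta J_n)+\Div\Div(\vartheta S_n)+2\partial_s\Div(\vartheta J_n).
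\end{equation}
The symbol of $\mathcal P$ is $1+\tau^2+|\xi|^4/4$. Apply $\nabla\mathcal P^{-1}$ to \eqref{plate}.

The last term produces the multipliers $\tau\xi_j\xi_k/(1+\tau^2+|\xi|^4/4)$, which are bounded on $L^q$ for $1<q<\infty$ by the Marcinkiewicz theorem. By Sobolev embedding, $\vartheta J_n=\vartheta f_n\Lambda_n\to0$ in $L^q$ for some $q>1$, and for $q=2$ if $d=1$. So this contribution tends to zero in $L^q$.

The other terms are convolutions of functions bounded in $L^\infty_sL^1_x$, supported in $I\times\R^d$, with the kernels of the symbols $\xi^\alpha/(1+\tau^2+|\xi|^4/4)$, $|\alpha|\le3$. Decompose such a symbol dyadically in $|\tau|^{1/2}+|\xi|$. The kernel of the $j$-th piece has the form $2^{-j}2^{j(d+2)}k_j(4^js,2^jx)$, with $(k_j)$ bounded in the Schwartz class. So the kernels are in $L^1(\R^{1+d})$, and also in $L^1_sL^2_x$ if $d=1$. Approximating them by test functions in these norms, we see that the convolutions are relatively compact in $L^1_{\loc}$, and in $L^2_{\loc}$ if $d=1$.
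\end{proof}

\begin{proposition}\label{prop:profiles}
If $d=1$, every nonzero profile is a Gausson. In any dimension, every nonzero profile is a Gausson if and only if \eqref{R} holds.
\end{proposition}

\begin{proof}
\emph{Dimension one.} Here $f_n\to\varphi$ locally uniformly. By Lemma \ref{lem:compact}, $\partial_xf_n=\partial_x\rho_n/(2f_n)$ converges in $L^2_{\loc}$ on $I\times\{\varphi>0\}$. So $\nu=0$ on the open set $\{\varphi>0\}$. By \eqref{defect}, the distribution $\varphi'^2+\nu+\lambda r-r''/4$ is constant. Testing it with $L^{-1}\chi(x/L)$ and letting $L\to\infty$ shows that the constant is zero. Hence $(\log r)''=4\lambda$ on each component of $\{\varphi>0\}$. As $r$ is continuous, such a component has no finite endpoint, and $r$ is a Gausson.

\smallskip
\emph{Sufficiency of \eqref{R}.} Let $Q\subset I\times\R^d$ be compact. By \eqref{R}, $\limsup_n\int_Qq_K(f_n)\le C_Q$ for all $K$. For measurable $B\subset Q$ we have
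\[
\int_B|\nabla f_n|^2\le K^2\int_B\rho_n+\frac1K\int_Qq_K(f_n),
\]
and so
\begin{equation}\label{ui}
\limsup_n\int_B|\nabla f_n|^2\le K^2\int_Br+\frac{C_Q}K .
\end{equation}
By Lemma \ref{lem:compact}, we may assume that $\nabla f_n\to\nabla\varphi$ a.e.\ on $\{\varphi>0\}$. By Egorov's theorem, the convergence is uniform on $Q\setminus B$, where $B$ is the union of $Q\cap\{\varphi=0\}$ and a set of arbitrarily small measure. Since $\nabla\varphi=0$ a.e.\ on $\{\varphi=0\}$, \eqref{ui} gives $\nabla f_n\to\nabla\varphi$ in $L^2(Q)$. Thus $\nu=0$. By Fatou's lemma and monotone convergence in $K$, $|\nabla\varphi|^3/\varphi\in L^1_{\loc}$. Proposition \ref{prop:rigid} now applies.

\smallskip
\emph{Necessity.} Suppose that every nonzero profile is a Gausson. Then \eqref{defect} gives $\Div\nu=0$. Testing with $x\chi(x/L)$ and letting $L\to\infty$, we find $\int\operatorname{tr}\nu=0$, so $\nu=0$. Hence $\nabla f_n\to\nabla\varphi$ in $L^2((0,1)\times B(0,1))$. As $q_K(f_n)\le K|\nabla f_n|^2$, we deduce that
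\[
\lim_n\int_0^1\!\!\int_{B(0,1)}q_K(f_n)\le\int\frac{|\nabla\varphi|^3}{\varphi}\le C_{d,\lambda}M .
\]
Every sequence $(t_n,y_n)$ has a subsequence with this property, and the bound does not depend on $K$. This is \eqref{R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (iii) follows from $q_K(f)\le|\nabla f|^3/f$ and Lemma \ref{lem:LV} with $s=3/2$. Parts (i) and (ii) follow from Proposition \ref{prop:profiles} and the next lemma.

\begin{lemma}\label{lem:decomp}
A solution resolves into Gaussons if and only if every nonzero profile is a Gausson.
\end{lemma}

\begin{proof}
Suppose that the solution resolves. Given $(t_n,y_n)$, after extraction at most one center $x_j(t_n)$ stays at bounded distance from $y_n$. The other Gaussons have bounded total mass, so their sum tends to zero locally uniformly around $y_n$. The profile is therefore zero or a Gausson.

For the converse, let $t_n\to\infty$. We use the profile decomposition of bounded sequences in $H^1$ \cite{Ge,HK}. After extraction, there are points $y_n^j$ and functions $\varphi_j$ such that $|y_n^j-y_n^k|\to\infty$ for $j\ne k$, $f(t_n,\cdot+y_n^j)\rightharpoonup\varphi_j$, and
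\[
\lim_{N\to\infty}\limsup_{n\to\infty}\Big\|f(t_n)-\sum_{j\le N}\varphi_j(\cdot-y_n^j)\Big\|_{L^{2+2/d}}=0.
\]
After shifting the $y_n^j$, our assumption gives $\varphi_j^2=m_j\Gamma$ with $m_j\ge0$, and $m_j=M$ at most. Apply \eqref{novanish} to the complement of $\bigcup_{j\le N}B(y_n^j,L)$. Letting successively $n\to\infty$, $L\to\infty$, $N\to\infty$ and $\delta\to0$, we find $\sum_jm_j=M$. The convergence on each ball is strong in $L^1$, so
\[
\limsup_n\Big\|\rho(t_n)-\sum_{j\le N}m_j\Gamma(\cdot-y_n^j)\Big\|_{L^1}\le\sum_{j>N}m_j\xrightarrow[N\to\infty]{}0 .
\]
Fatou's lemma on the same balls gives
\[
\sum_jm_j|\log m_j|\le C_1:=\sup_t\int\rho|\log\rho|+M\int\Gamma|\log\Gamma|.
\]

Let $\mathcal G_L$ be the set of finite sums of Gaussons whose centers are at mutual distance at least $L$ and whose masses obey this bound. As $(t_n)$ was arbitrary, the $L^1$ distance from $\rho(t)$ to $\mathcal G_L$ tends to zero for each $L$. It suffices to let $L=L(t)$ tend to infinity slowly enough.
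\end{proof}

\subsection{Proof of Corollary \ref{cor}}

In (i), each profile taken along $y_n=y(t_n)$ has mass $M$. So it equals $M\Gamma(\cdot-a)$ for some $a$, and the convergence holds in $L^1(\R^d)$.

Let $G_j=\sqrt{m_j\Gamma(\cdot-x_j)}$. For $|\alpha|\le2$ we have $|\langle\partial^\alpha G_j,\partial^\alpha G_k\rangle|\le C\sqrt{m_jm_k}\,e^{-c|x_j-x_k|^2}$. The sum of these terms over $j\neq k$ tends to zero, because the centers separate. Hence $G$ is bounded in $H^2$ for large $t$, $\|\nabla G\|_{L^2}^2\to d|\lambda|M$, and $\|f-G\|_{L^2}\to0$. It follows that
\begin{equation}\label{H1}
\|f-G\|_{H^1}^2=\|\nabla f\|_{L^2}^2-d|\lambda|M+o(1).
\end{equation}
Let $V=\int|x|^2\rho$. Testing \eqref{cont} with truncations of $|x|^2$ gives
\[
\sqrt{V(t)}\le\sqrt{V(0)}+\int_0^t\|\Lambda\|_{L^2}\,ds=o(\sqrt t).
\]
The function $Y=\int x\cdot J$ satisfies $|Y|\le\sqrt V\|\Lambda\|_{L^2}$. Testing \eqref{mom} with truncations of $x$ gives
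\begin{equation}\label{virial}
Y'+\mu Y=\|\Lambda\|_{L^2}^2+\|\nabla f\|_{L^2}^2-d|\lambda|M .
\end{equation}
Since $Y(T)=o(\sqrt T)$ and $\int_0^T|Y|=o(T)$, part (ii) follows from \eqref{H1} and \eqref{virial}.

Suppose now that $V$ is bounded. Testing \eqref{hydro} with truncations of $1$ and $x$ gives $\int J=e^{-\mu t}\int J_0$ and $\int x\rho\to Mx_\infty$. With (i), this shows that $\rho(t)\to\rho_\infty$ in $L^1$, so we may take $G=\sqrt{\rho_\infty}$. The function $Y$ is Lipschitz and square integrable, so it tends to zero. Integrating \eqref{virial} over $[t,t+1]$ proves (iii). \qed

\section{Multi-Gaussian solutions}

We prove Theorem \ref{thm:multi}. It is enough to treat $d=1$. Indeed, multiplying a one-dimensional solution $(\rho,J)$ by the Gausson of mass one in the remaining variables gives a solution on $\R^d$, with current along the first axis. It satisfies Definition \ref{def:sol}(iii), and its energy differs by a constant. After a dilation of $t$ and $x$ we may also assume that $\lambda=-1/2$, so that $\Gamma(y)=\pi^{-1/2}e^{-y^2}$.

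We first show that a positive error in the pressure can be removed. We then construct an explicit chain of Gaussons whose error is positive and integrable in time.

\subsection{Subsolutions}

Write $Q=\Lambda^2+f_x^2=(J^2+\rho_x^2/4)/\rho$.

\begin{definition}
A \textbf{subsolution} on $[T,\infty)\times\R$ is a triple $(\rho,J,R)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $(f,\Lambda,R)$ is bounded and continuous in time with values in $H^1\times L^2\times L^1$, and $\|R(t)\|_{L^1}$ is integrable and tends to zero;
\item each time slice of $\mathcal O=\{\rho>0\}$ has full measure, and on $\mathcal O$ the functions $\rho,J,R$ are smooth and $R>0$;
\item in the sense of distributions,
\begin{equation}\label{sub}
\rho_t+J_x=0,\qquad J_t+\mu J+\partial_x\big(Q+R+\lambda\rho-\tfrac14\rho_{xx}\big)=0.
\end{equation}
\end{enumerate}
\end{definition}

The set $\mathcal O$ is relatively open in $[T,\infty)\times\R$. If $W\in C_c^\infty(\mathcal O)$ and $\rho+W_{xx}>0$ on $\mathcal O$, then \eqref{sub} is also satisfied by
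\begin{equation}\label{perturb}
\tilde\rho=\rho+W_{xx},\qquad\tilde J=J-W_{tx},\qquad\tilde R=R+\mathcal LW-(\tilde Q-Q),
\end{equation}
where $\mathcal LW=W_{tt}+\mu W_t+\frac14W_{xxxx}-\lambda W_{xx}$.

The next lemma uses convex integration, in the tradition of De Lellis and Sz\'ekelyhidi \cite{DS}; see \cite{DFM} for Euler--Korteweg systems in higher dimensions. Concentrated building blocks and temporal correctors are ideas of Buckmaster and Vicol \cite{BV}. Our building blocks are trains of Schr\"odinger wave packets.

\begin{lemma}\label{lem:CI}
Given a subsolution and $\delta>0$, there is a distributional solution $(\tilde\rho,\tilde J)$ of \eqref{hydro}, with $(\tilde f,\tilde\Lambda)\in C([T,\infty);H^1\times L^2)$, such that
\begin{equation}\label{CI}
|\tilde\rho-\rho|\le\delta e^{-t}\rho,\qquad\sup_t\Big|\int(\tilde Q-Q-R)\,dx\Big|\le\delta,\qquad\iint|\tilde\Lambda-\Lambda|^2\le C_0\iint R,
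\end{equation}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote either of the norms of $L^\infty_tL^1_x$ and $L^1_{t,x}$. We claim that for any $\delta'>0$ there is a subsolution, with the same set $\mathcal O$, such that for both norms
\begin{equation}\label{step1}
\|\tilde R\|\le\tfrac23\|R\|,\qquad\big\|(\tilde f_x-f_x)^2+(\tilde\Lambda-\Lambda)^2\big\|\le\|R\|,
\end{equation}
and
\begin{equation}\label{step2}
|\tilde\rho-\rho|\le\delta'e^{-t}\rho,\qquad\sup_t\Big|\int(\tilde Q+\tilde R-Q-R)\,dx\Big|\le\delta'.
\end{equation}
Iterate the claim with parameters $\delta'$ of small sum. Then $(f,\Lambda)$ converges in $H^1\times L^2$ uniformly in time, $R$ tends to zero in both norms, and the limit satisfies \eqref{CI}.

We prove the claim. By Dini's theorem there is $\chi\in C_c^\infty(\mathcal O)$, $0\le\chi\le1$, with $\|(1-\chi^2)R\|\le\frac1{10}\|R\|$ for both norms. Take $\chi_1\in C_c^\infty(\mathcal O)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $\supp\chi$. Put
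\[
A=\chi\sqrt{2\rho R},\qquad K=\sup\Big(|A_x|+\frac{A}{\rho}\big(|\rho_x|+|J|\big)\Big).
\]
Choose smooth periodic functions $g,h$ with a common period, such that $g^2$ has mean $1$ and $h\ge|g|$. By concentrating $g$, the mean $\bar h$ of $h$ can be made as small as we wish. The period can then be made as small as we wish without changing the means. Let $H_1,H_2$ be periodic with $H_1''=g^2-1$ and $H_2''=h-\bar h$.

For large $n$, put $z=x-nt$ and $\vartheta=nx-n^2t/2$, and use \eqref{perturb} with
\[
W=n^{-3}A\,g(z)\cos\vartheta+n^{-2}\Big(\tfrac12\chi^2R\,H_1(z)+K\chi_1H_2(z)\Big).
\]
The remainders below are uniform and supported in $\supp\chi_1$. We have
\[
\tilde\rho-\rho=O(n^{-1}),\qquad\tilde\rho_x-\rho_x=Ag\sin\vartheta+O(n^{-1}),\qquad\tilde J-J=-\tfrac12Ag\cos\vartheta+O(n^{-1}).
\]
Since $A^2/(4\rho)=\chi^2R/2$, it follows that
\begin{align}
(\tilde f_x-f_x)^2+(\tilde\Lambda-\Lambda)^2&=\tfrac12\chi^2Rg^2+O(n^{-1}),\label{incr}\\
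\tilde Q-Q&=\tfrac12\chi^2Rg^2+\frac{Ag}{\rho}\big(\tfrac12\rho_x\sin\vartheta-J\cos\vartheta\big)+O(n^{-1}).\notag
\end{align}
When $\mathcal L$ is applied to the first part of $W$, the terms of order $n$ cancel by the choice of $\vartheta$. The terms $\mp Ag'\sin\vartheta$ coming from $W_{tt}$ and $\frac14W_{xxxx}$ cancel by the choice of $z$. Hence
\begin{equation}\label{LW}
\mathcal LW=A_xg\sin\vartheta+\tfrac12\chi^2R(g^2-1)+K\chi_1(h-\bar h)+O(n^{-1}),
\end{equation}
and so
\[
\tilde R=\big(1-\tfrac12\chi^2\big)R+gb+K\chi_1(h-\bar h)+O(n^{-1}),\qquad|b|\le K\chi_1 .
\]
As $h\ge|g|$, we get $\tilde R\ge\frac12R-K\bar h-O(n^{-1})$ on $\supp\chi_1$. This is positive if $\bar h$ is small and $n$ is large. If the period is at most $1$, the norms of $\tilde R-(1-\frac12\chi^2)R$ are at most $C\bar h+O(n^{-1})$, with $C$ independent of $g,h,n$. This gives the first bound in \eqref{step1}.

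Finally, if the period is small, the $x$-integrals of the three explicit terms in \eqref{LW} are small, uniformly in $t$ and for large $n$. With \eqref{incr} and $\tilde Q+\tilde R-Q-R=\mathcal LW$, this gives the remaining bounds. The parameters are chosen in the order $\chi$, $\chi_1$, $\bar h$, the period, $n$.
\end{proof}

\subsection{A chain of Gaussons}

\begin{proposition}\label{prop:chain}
For large $T$ there is a subsolution on $[T,\infty)\times\R$ such that $\iint\Lambda^2<\infty$, $E(t)\to\sum_je(m_j)$, and
\[
\Big\|\rho(t)-\sum_jm_j\Gamma(\cdot-\xi_j(t))\Big\|_{L^1}\to0,\qquad\xi_{j+1}-\xi_j\sim2\sqrt{\log t}.
\]
On bounded time intervals, $\rho$ is bounded by a fixed Gaussian.
\end{proposition}

\begin{proof}
\emph{Step 1: the deformation of one Gausson.} Let $\Phi(y)=\int_{-\infty}^y\Gamma$ and $\Psi(y)=\int_{-\infty}^y\Phi$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For small $a>0$, set
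\[
k_a(y)=a\int_{-\infty}^y(y-z)\,\chi\big(z+|\log a|^{1/4}\big)\frac{2\Phi(z)}{\Gamma(z)}\,dz,
\]
and define $\ell(a)$ by $k_a(\ell(a))=1$. We also set $k_0=0$ and $\ell(0)=\infty$.

Let $\beta(y)=\int_0^y(y-z)e^{z^2}dz$. Integration by parts gives, as $y\to+\infty$,
\[
\beta'=e^{y^2}\Big(\frac1{2y}+\frac1{4y^3}+O(y^{-5})\Big),\qquad\beta=e^{y^2}\Big(\frac1{4y^2}+\frac3{8y^4}+O(y^{-6})\Big),
\]
and therefore
\begin{equation}\label{beta}
\beta\beta''-\beta'^2\sim\frac{e^{2y^2}}{8y^4}.
\end{equation}
The function $2\Phi/\Gamma-2\sqrt\pi e^{y^2}\one_{y>0}$ is bounded. So, for $|y|\le2|\log a|^{1/2}$,
\begin{equation}\label{kasy}
k_a(y)=2\sqrt\pi\,a\,\beta(y_+)+O(a|\log a|^C),
\end{equation}
and this expansion can be differentiated twice in $y$. On the same range, $a\partial_ak_a=k_a+O(a|\log a|^C)$, and each derivative $(a\partial_a)^i\partial_y^lk_a$ is $O(ae^{y_+^2}|\log a|^C)$. By implicit differentiation,
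\begin{equation}\label{ell}
\ell\sim|\log a|^{1/2},\qquad ae^{\ell^2}\asymp\ell^2,\qquad-a\ell'(a)\sim\frac1{2\ell},\qquad(a\partial_a)^i\ell=O(|\log a|^{C_i}).
\end{equation}

\smallskip
\emph{Step 2: the forces.} Let $\eps_j(t)$ stand for the force between the Gaussons $j$ and $j+1$, with $\eps_0=\eps_N=0$. For $1\le j<N$, put
\[
L_j(\eps)=\ell(\eps/m_j)+\ell(\eps/m_{j+1}),\qquad(B\eps)_j=\frac{\eps_j-\eps_{j+1}}{m_{j+1}}+\frac{\eps_j-\eps_{j-1}}{m_j},
\]
and consider the system
\begin{equation}\label{ode}
\mu\frac{d}{dt}L_j(\eps_j)=(1+t^{-1/2})(B\eps)_j .
\end{equation}
It is the analogue of the system for the centers in \cite{CMY}. By \eqref{ell}, it has the form
\[
\mu\eps_j'=-(1+t^{-1/2})\,b_j(\eps_j)\,\eps_j\,(B\eps)_j,\qquad b_j(\eps)\sim|\log\eps|^{1/2}.
\]
The off-diagonal entries of $B$ are nonpositive, so the comparison principle holds. By the discrete maximum principle, the solution $v$ of $Bv=(1,\dots,1)$ has positive entries. For large $t$, the function $cv/(t\sqrt{\log t})$ is a lower solution if $c=\mu/2$ and an upper solution if $c=2\mu$. So \eqref{ode} has a solution for large $t$ with
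\[
\eps_j\asymp\frac1{t\sqrt{\log t}}.
\]

We write $O_*(t^{-\alpha})$ for a function of $(t,y)$ whose derivatives $\partial_t^i\partial_y^l$ are $O(t^{-\alpha-i+o(1)})$ for all $i,l$. Differentiating \eqref{ode} repeatedly, we find $\log\eps_j=O_*(1)$, $\eps_j=O_*(t^{-1})$ and $\ell(\eps_j/m_i)=O_*(1)$.

\smallskip
\emph{Step 3: the density.} Take centers with $\xi_{j+1}-\xi_j=L_j(\eps_j)$. For a given $j$, write $y=x-\xi_j$, $a_+=\eps_j/m_j$ and $a_-=\eps_{j-1}/m_j$. The cells $\{-\ell(a_-)<y<\ell(a_+)\}$ partition the line, up to their endpoints. On the $j$-th cell, set
\[
f=\sqrt{c_j\Gamma(y)}\,(1-k),\qquad k=k_{a_+}(y)+k_{a_-}(-y),
\]
where $c_j(t)$ is chosen so that the cell has mass $m_j$.

Let $y_0=2(\log t)^{1/4}$. For $|y|\le y_0$ we have $k=O(t^{-1+o(1)})$ and $f\ge t^{-o(1)}$. For $\pm y\ge y_0$, only the term $k_{a_\pm}(\pm y)$ is present, and $f$ decreases with $|y|$. Thus $f>0$ in each cell and $f=0$ at the finite endpoints. In particular $\rho$ is $C^1$ and piecewise smooth.

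We call \emph{tails} the part $y\le-y_0$ of the first cell and the part $y\ge y_0$ of the last one. There $k=0$. The rest of the line is the \emph{inner region}. It has length $O(\sqrt{\log t})$, and on it $k=O_*(1)$ and $\Gamma k=O_*(t^{-1})$. The Gaussian mass missing from a cell is also $O_*(t^{-1})$, by \eqref{ell}. Hence $c_j=m_j+O_*(t^{-1})$, and the integral of $y\rho$ over a cell is $O_*(t^{-1})$.

We fix the common translation of the centers by requiring $\int x\rho=0$. Then $\sum_jm_j\xi_j=O_*(t^{-1})$, and \eqref{ode} gives
\begin{equation}\label{vel}
\mu m_j\xi_j'=(1+t^{-1/2})(\eps_{j-1}-\eps_j)+O_*(t^{-2}).
\end{equation}
Define
\[
W=\int_{-\infty}^x(x-z)\rho(t,z)\,dz,\qquad J=-W_{tx},\qquad\sigma=f_x^2+\lambda\rho-\tfrac14\rho_{xx},
\]
and
\[
R=W_{tt}+\mu W_t-\Lambda^2-\sigma .
\]
Then \eqref{sub} holds. It remains to show that $R$ is positive and integrable.

\smallskip
\emph{Step 4: the inner region.} The mass of each cell is constant and $\rho$ vanishes at the endpoints, so $J$ vanishes there too. Thus $J(x)$ is, up to sign, the integral of $2ff_t$ between $x$ and either end of its cell. We have $\|f_t\|_{L^1}\le t^{-1+o(1)}$. Using the monotonicity of $f$ for $|y|\ge y_0$, and its lower bound for $|y|\le y_0$, we get
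\begin{equation}\label{Lam}
|\Lambda|\le t^{-1+o(1)}.
\end{equation}
In the inner part of the $j$-th cell,
\[
W=\sum_{i<j}m_i(x-\xi_i)+m_j\Psi(y)+O_*(t^{-1}).
\]
By \eqref{vel}, it follows that
\[
W_{tt}+\mu W_t=(1+t^{-1/2})\Sigma+O(t^{-2+o(1)}),\qquad\Sigma=\eps_j\Phi(y)+\eps_{j-1}\Phi(-y).
\]
On the other hand $\sigma=-\frac12(ff_{xx}-f_x^2+f^2)$, which gives the exact formula
\[
\sigma=\tfrac12c_j\Gamma k''-D,\qquad D=\tfrac12c_j\Gamma\,(kk''-k'^2).
\]
With $\chi_\pm=\chi(\pm y+|\log a_\pm|^{1/4})$, we have $\frac12\Gamma k''=a_+\chi_+\Phi(y)+a_-\chi_-\Phi(-y)$; a term with $a_\pm=0$ is omitted. Therefore
\begin{equation}\label{Rinner}
R=t^{-1/2}\Sigma+\eps_j(1-\chi_+)\Phi(y)+\eps_{j-1}(1-\chi_-)\Phi(-y)+D+O(t^{-2+o(1)}).
\end{equation}
By \eqref{kasy}, for $\pm y\ge0$,
\[
D=2\pi c_ja_\pm^2\,\Gamma(y)\,(\beta\beta''-\beta'^2)(|y|)+O(t^{-2+o(1)}).
\]
By \eqref{beta}, $D\ge-t^{-2+o(1)}$. Since $\Sigma\ge t^{-1-o(1)}$ in the inner region, \eqref{Rinner} shows that $R>0$ there for large $t$. Moreover, by \eqref{beta} and \eqref{ell}, the integral of the main term of $D$ is bounded by a constant times
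\[
\frac{a_\pm^2e^{\ell(a_\pm)^2}}{\ell(a_\pm)^5}\asymp\frac{a_\pm}{\ell(a_\pm)^3}\asymp\frac1{t\log^2t}.
\]
So the integral of $R$ over the inner region is at most
\begin{equation}\label{Rint}
t^{-3/2+o(1)}+Ct^{-1}e^{-c\sqrt{\log t}}+\frac C{t\log^2t},
\end{equation}
which is integrable in time.

\smallskip
\emph{Step 5: the tails.} In the left tail, $W=c_1\Psi(y)$ and $\sigma=0$. A direct computation gives $J=c_1\xi_1'\Gamma-c_1'\Phi$ and
\[
R=-c_1(\xi_1''+\mu\xi_1')\Phi+(c_1''+\mu c_1')\Psi-\frac{c_1'^2\Phi^2}{c_1\Gamma}.
\]
For $y\le0$ we have $\Psi\le C\Phi\le C'\Gamma$. By \eqref{vel}, $R=(1+o(1))\eps_1\Phi(y)$. This is positive, and its integral over the tail is bounded by the second term of \eqref{Rint}. Also $|\Lambda|\le t^{-1+o(1)}\sqrt\Gamma$. The right tail is symmetric, because $\int x\rho=0$ gives $W=Mx+\int_x^\infty(z-x)\rho\,dz$ with $M=\sum_jm_j$.

Together with \eqref{Lam}, this gives $\|\Lambda\|_{L^2}^2\le t^{-2+o(1)}$. On the $j$-th cell, $f-\sqrt{m_j\Gamma(y)}$ is $O(t^{-1/2+o(1)})$ in $H^1$, and $\rho\le C\Gamma(y)$. The convergence of $\rho$ and of $E$ follows. Continuity in time follows by dominated convergence.
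\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}

Only the energy inequality remains to be arranged. Let $e_*=\sum_je(m_j)$. For the subsolution of Proposition \ref{prop:chain}, put $E_s(t)=E(t)+\frac12\int R\,dx$. Taking $T$ large, we can make
\begin{equation}\label{small}
\sup_{t\ge T}|E_s(t)-e_*|+\int_T^\infty\!\!\int(\Lambda^2+R)
\end{equation}
as small as we wish compared with $\delta$.

We add some energy near the initial time. Let $0\le\zeta\in C_c^\infty(\{\rho(T)>0\})$ with $\int\zeta=\delta$. Let $\Theta$ be smooth on $[0,\infty)$ and zero on $[1,\infty)$, with $0\le\Theta''\le\Theta''(0)=1$. Apply \eqref{perturb} with $W=n^{-2}\Theta(n(t-T))\zeta(x)$. The changes in $\rho$, $\rho_x$ and $J$ are $O(n^{-1})$, and
\[
\tilde R=R+\Theta''(n(t-T))\zeta+O(n^{-1}).
\]
For large $n$ this is a subsolution, equal to the old one for $t\ge T+1/n$. Up to errors $O(n^{-1})$, $E_s(T)$ has increased by $\delta/2$, $E_s(t)$ has increased by at most $\delta/2$, and the integral in \eqref{small} is unchanged.

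Now apply Lemma \ref{lem:CI} with a parameter much smaller than $\delta$. For the resulting solution, the function
\[
\mathcal E(t)=E(t)+\mu\int_T^t\|\Lambda\|_{L^2}^2\,ds
\]
is continuous. By \eqref{CI} it satisfies
\[
\sup_t\mathcal E\le e_*+\delta,\qquad\mathcal E(T)\ge e_*+\frac\delta3,\qquad\limsup_{t\to\infty}\mathcal E\le e_*+\frac\delta4 .
\]
Here the entropy term is controlled by the first bound in \eqref{CI}. So $\mathcal E$ attains its maximum at some time $t_0$, and
\[
E(t)+\mu\int_{t_0}^t\|\Lambda\|_{L^2}^2\,ds\le E(t_0)\le e_*+\delta\qquad\text{for all }t\ge t_0.
\]
Taking $t_0$ as the initial time, we obtain a global energy weak solution. By the first bound in \eqref{CI}, its density has finite moments at each time and has the asymptotic behavior given in Proposition \ref{prop:chain}. Undoing the dilation turns $2\sqrt{\log t}$ into $\sqrt{2\log t/|\lambda|}$, to leading order. \qed

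\begin{thebibliography}{99}

\bibitem{AM} P. Antonelli and P. Marcati, \emph{On the finite energy weak solutions to a system in quantum fluid dynamics}, Comm. Math. Phys. 287 (2009), 657--686.

\bibitem{AMZ} P. Antonelli, P. Marcati and H. Zheng, \emph{The time-relaxation limit for weak solutions to the quantum hydrodynamics system}, arXiv:2412.16800.

\bibitem{Ar} A. H. Ardila, \emph{Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations}, Electron. J. Differential Equations (2016), no. 335.

\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019), 101--144.

\bibitem{Ch} Q. Chauleur, \emph{Dynamics of the Schr\"odinger--Langevin equation}, arXiv:2004.06962.

\bibitem{Ch2} Q. Chauleur, \emph{Global dissipative solutions of the defocusing isothermal Euler--Langevin--Korteweg equations}, arXiv:2010.06863.

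\bibitem{CF} Q. Chauleur and E. Faou, \emph{Around plane waves solutions of the Schr\"odinger--Langevin equation}, arXiv:2111.01487.

\bibitem{CMY} R. C\^ote, Y. Martel and X. Yuan, \emph{Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation}, arXiv:2002.01826.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DFM} D. Donatelli, E. Feireisl and P. Marcati, \emph{Well/ill posedness for the Euler--Korteweg--Poisson system and related problems}, arXiv:1408.5063.

\bibitem{Fei} E. Feireisl, \emph{Finite energy travelling waves for nonlinear damped wave equations}, Quart. Appl. Math. 56 (1998), 55--70.

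\bibitem{Fe} G. Ferriere, \emph{Existence of multi-solitons for the focusing logarithmic non-linear Schr\"odinger equation}, arXiv:2003.02571.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005), no. 46, 2815--2828.

\bibitem{Ko} M. D. Kostin, \emph{On the Schr\"odinger--Langevin equation}, J. Chem. Phys. 57 (1972), 3589--3591.

\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1537--1541.

\bibitem{MS} P. Markowich and J. Sierra, \emph{Non-uniqueness of weak solutions of the quantum-hydrodynamic system}, arXiv:1805.04161.

\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

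\bibitem{Va} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Yu} C. Yu, \emph{Finite-energy weak solutions to the quantum isothermal Euler system via a logarithmic Schr\"odinger approximation}, arXiv:2604.20132.

\bibitem{Zh} H. Zheng, \emph{Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus}, arXiv:2602.21804.

\end{thebibliography}

\end{document}
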